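\documentclass[aps,pre,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Electrical conductivity of crack-template-based transparent conducting films: rigorous bounds on the error of the mean-field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crack-template-based transparent conducting films are commonly modeled by the edges of a Poisson--Voronoi diagram. The error of the mean-field approximation for this model has so far been known only from simulations. We bound it analytically from both sides. For wires of equal cross-section, we prove that the ratio of the mean-field conductivity to the true one lies between $1+\frac{1}{12}\arctan\frac34\approx1.054$ and $1.192$. For edges of equal conductance $g$, we prove that the conductivity is at least $2\pi g/15$ and strictly below the honeycomb value $g/\sqrt3$, so the mean-field error exceeds 63\%. The last bound comes from a sharp inequality for arbitrary finite planar samples: if node degrees do not exceed $z$ and edge conductances do not exceed $g$, the conductances in the two directions satisfy $\sqrt{G_xG_y}\le g\cot(\pi/z)$. Finally, in a self-similar hierarchical crack pattern whose older cracks are wider, the mean-field error is shown to be no greater than for cracks of equal width.
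\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Filling a crack pattern with metal produces a transparent conducting film without junction resistance. Nearly all nodes of such a film have degree 3, and a standard model for it is the edge network of a planar Poisson--Voronoi diagram (PVD)~\cite{Zeng,Kim,TVE}.

A geometric estimate of the sheet resistance was given in~\cite{Kumar}. In~\cite{TVE}, the mean-field approximation (MFA) was applied to the PVD, with the result
\begin{equation}\label{eq:MFAorig}
G^\text{orig}_\text{MFA}=\lambda\sqrt{n/3}.
\end{equation}
Here $n$ is the number of edges per unit area, and an edge of length $l$ has conductance $\lambda/l$. In~\cite{TEV}, Tarasevich, Eserkepov, and Vodolazskaya compared this \emph{original} network with the \emph{effective} network, whose edges all have the conductance $g_\text{m}$ supplied by effective-medium theory (EMT). For the latter, $G^\text{eff}_\text{MFA}\approx0.945g_\text{m}$. Their simulations put the MFA error at 13\% and 79\%, respectively. They left open a theoretical estimate of the corrections due to potential fluctuations. They also conjectured that the MFA may strongly overestimate the conductivity of hierarchical cracks of variable width. In~\cite{T26}, the effect of correlations on the accuracy of EMT was studied numerically for other networks.

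On the rigorous side, the MFA value is known to be an upper bound, attained when the mean-field currents balance at every node~\cite{DSW,DW}. To our knowledge, neither a smaller explicit upper bound nor an explicit lower bound was available for the PVD. In this work, we (i) obtain such bounds for both networks, (ii) prove a sharp bound that depends only on the node degrees, and (iii) test the conjecture on hierarchical cracks.

Section~\ref{sec:methods} introduces the model and the variational tools. Section~\ref{sec:results} derives the bounds and compares them with published simulations. Section~\ref{sec:concl} collects the conclusions.

\section{Methods\label{sec:methods}}

\subsection{General remarks}

A sample is the part of a planar network inside an $L\times L$ square centered at the origin. Edges crossing the boundary end there in terminals of degree 1. To measure $G_x$, the terminals on the left and right sides are merged into two busbars, and the others are left free. The conductance $G_y$ is defined likewise. We put
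\begin{equation}
G_L=\sqrt{G_xG_y}.
\end{equation}
A bound on the effective conductivity $G$ means a bound that holds almost surely for every limit point of $G_L$ as $L\to\infty$. The existence of a limit is therefore not needed.

Angle brackets denote averages over edges. For an isotropic network with edge conductances $g$,
\begin{equation}\label{eq:MFA}
G_\text{MFA}=\frac n2\langle gl^2\rangle .
\end{equation}
If $g=\sigma_0A/l$, where $A$ is the cross-section, then $G_\text{MFA}$ is $\sigma_0/2$ times the metal volume per unit area.

\subsection{Poisson--Voronoi diagram\label{subsec:PVD}}

We choose the unit of length so that the seed concentration is $1/\pi$. Then $n=3/\pi$, and a disk of radius $\sqrt t$ contains $t$ seeds on average. Each edge separates two seeds $\mathbf X$ and $\mathbf Y$. We write $\mathbf d=\mathbf X-\mathbf Y$ and $d=|\mathbf d|=2a$. The second moment of the Poisson--Delaunay edge length is known~\cite{Okabe}; in our units,
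\begin{equation}\label{eq:d2}
\langle d^2\rangle=5 .
\end{equation}

Let $\E$ denote the average over a point $\mathbf p$ chosen uniformly from the total edge length. Let $\mathbf e$ be the unit tangent there, and write $\mathbf p=(\mathbf X+\mathbf Y)/2+u\mathbf e$. The point lies on an edge exactly when the disk $D$ with center $\mathbf p$ and squared radius
\[
t=a^2+u^2
\]
contains no seeds. There are $(4/\pi)a\,\mathrm da$ pairs of seeds per unit area with a given $a$. By the Mecke formula~\cite{LP}, the edge length per unit area with given $a$ and $u$ is thus $(4/\pi)ae^{-t}\mathrm da\,\mathrm du$. Given $a$ and $u$, the remaining seeds form a Poisson process outside $D$.

Integration gives the length density $\Lambda=2/\sqrt\pi$. Under $\E$, the variable $a^2$ is exponential with mean 1, and $u$ is an independent centered Gaussian with variance $1/2$. Equivalently, $t$ has a gamma distribution with shape $3/2$, and $u/\sqrt t$ is independent of $t$ and uniform on $[-1,1]$. In particular,
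\begin{gather}
\E u^2=\tfrac12,\quad \E u^2t=\tfrac54,\quad \E d^2=4,\quad \E[d^2|t]=\tfrac83t,\label{eq:mom}\\
\E\, t^me^{-\nu t}=(3/2)_m(1+\nu)^{-m-3/2},\label{eq:gam}
\end{gather}
where $(x)_m=x(x+1)\cdots(x+m-1)$.

We will also use Campbell's formulas. For a Poisson process of intensity $1/\pi$, a sum $\sum\mathbf F(\mathbf r)$ over its points has mean $\pi^{-1}\int\mathbf F$ and total variance $\pi^{-1}\int|\mathbf F|^2$.

\subsection{Variational principles\label{subsec:var}}

At a fixed voltage, the true potential minimizes the Joule heat (Dirichlet's principle). At a fixed total current, the true currents minimize it among all currents obeying Kirchhoff's law (Thomson's principle)~\cite{DS}.

\emph{Upper bound.} Consider the original network. Let $\boldsymbol\psi$ be a stationary vector field that is continuous on the network, and let $\dot{\boldsymbol\psi}$ be its derivative along an edge. Assume that both are square integrable under $\E$.

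For $G_x$, use the trial potential $p_x+c\zeta\psi_x$, where $c$ is a constant and $\zeta$ is the smaller of 1 and the distance to the boundary. It corresponds to the voltage $L$. Use the $y$ components for $G_y$. By the spatial ergodic theorem~\cite{NZ}, the boundary layer contributes $o(L^2)$ to the heat. Since $G_L\le(G_x+G_y)/2$ and $G^\text{orig}_\text{MFA}=\lambda\Lambda/2$,
\begin{equation}\label{eq:upper}
G^\text{orig}\le G^\text{orig}_\text{MFA}\;\E|\mathbf e+c\dot{\boldsymbol\psi}|^2 .
\end{equation}

\emph{Lower bound.} Assign a number to every cell, and let each edge carry a current equal to the difference between the numbers on its left and right. Such a stream function satisfies Kirchhoff's law automatically.

Give the cell with seed $\mathbf X$ the vector $\boldsymbol\chi=\mathbf X+c\boldsymbol\eta(\mathbf X)$, where $\boldsymbol\eta$ is stationary and has finite moments. For $G_x$, take $\chi_y$ as the stream function, replacing it by $\pm L/2$ in the cells that meet the top or bottom side. No current then crosses these sides, and the total current is $L$. The replacement changes $\chi_y$ by at most the cell diameter plus $|c\boldsymbol\eta|$. Cell diameters have exponentially decaying tails, so the heat changes by $o(L^2)$.

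Treating $G_y$ in the same way and using $G_L^{-1}\le(G_x^{-1}+G_y^{-1})/2$, we get
\begin{equation}\label{eq:lower}
\frac1G\le\frac n2\left\langle\frac{|\Delta\boldsymbol\chi|^2}{g}\right\rangle ,
\end{equation}
where $\Delta$ is the difference across an edge. For $g=\lambda/l$, this becomes
\begin{equation}\label{eq:lowerorig}
\frac{G^\text{orig}_\text{MFA}}{G^\text{orig}}\le\frac{\Lambda^2}{4}\E|\Delta\boldsymbol\chi|^2=\frac1\pi\E|\Delta\boldsymbol\chi|^2 .
\end{equation}

\section{Results\label{sec:results}}

\subsection{Theoretical treatment}

\subsubsection{Upper bound for the original network}

Short edges have very large conductances, so a useful trial fluctuation has to vary continuously when an edge shrinks to a point. We build it from the distances to the seeds. For a seed $\mathbf r$, put
\[
\mathbf w=\mathbf r-\mathbf p,\qquad s=|\mathbf w|^2-t\ge0 ,
\]
and define
\begin{equation}
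\boldsymbol\psi(\mathbf p)=\sum_{\mathbf r}h(s)\,\mathbf w .
\end{equation}
Here $h$ is continuous, piecewise continuously differentiable, and compactly supported, with $h(0)=1$. Since $t$ is the squared distance to the nearest seed, $\boldsymbol\psi$ is continuous at the nodes.

The seeds $\mathbf X$ and $\mathbf Y$ have $s=0$. Together they contribute $-2u\mathbf e$ to $\boldsymbol\psi$, and hence $-2\mathbf e$ to $\dot{\boldsymbol\psi}$. For any other seed, $\dot s=-2(\mathbf w\cdot\mathbf e+u)$, so its contribution to $\dot{\boldsymbol\psi}$ is
\[
\mathbf F=-h\mathbf e-2(\mathbf w\cdot\mathbf e+u)h'\mathbf w .
\]
The values of $s$ for these seeds form a unit-rate Poisson process on $(0,\infty)$, and the directions of $\mathbf w$ are uniform. With $q=t+s$, the averages over the direction are
\begin{align*}
\overline{\mathbf F}&=-(qh)'\,\mathbf e,\\
\overline{|\mathbf F|^2}&=(qh^2)'+(2q^2+4u^2q)\,h'^2 .
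\end{align*}
We integrate over $s$ and apply Campbell's formulas. Given $a$ and $u$, the vector $\dot{\boldsymbol\psi}$ has mean $(t-2)\mathbf e$ and total variance
\[
-t+\int_0^\infty(2q^2+4u^2q)h'^2\,\mathrm ds .
\]
Equations~\eqref{eq:mom} and~\eqref{eq:gam} now give
\begin{equation}
\E\,\mathbf e\cdot\dot{\boldsymbol\psi}=-\frac12,\qquad
\E|\dot{\boldsymbol\psi}|^2=\frac14+\int_0^\infty P h'^2\,\mathrm ds,
\end{equation}
where $P(s)=2s^2+8s+25/2$.

The best choice is $h'\propto-1/P$ on an interval $[0,S]$, with $h=0$ beyond it. Then $\int Ph'^2\mathrm ds$ is the reciprocal of $\int_0^S\mathrm ds/P$. As $S\to\infty$,
\[
\int_0^S\frac{\mathrm ds}{2[(s+2)^2+9/4]}\to\frac13\arctan\frac34 .
\]
The minimum of $\E|\mathbf e+c\dot{\boldsymbol\psi}|^2$ over $c$ is $1-1/(4\E|\dot{\boldsymbol\psi}|^2)$. Equation~\eqref{eq:upper} therefore yields
\begin{equation}\label{eq:resU}
G^\text{orig}\le\frac{12}{12+\arctan(3/4)}\,G^\text{orig}_\text{MFA}<0.548\,\lambda\sqrt n .
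\end{equation}

\subsubsection{Lower bound for the original network}

With $c=0$, Eq.~\eqref{eq:lowerorig} already gives $G^\text{orig}\ge(\pi/4)G^\text{orig}_\text{MFA}$. To improve this, we push nearby seeds apart:
\begin{equation}
\boldsymbol\eta(\mathbf X)=\sum_{\mathbf r}\mathbf f(\mathbf X-\mathbf r),\qquad
\mathbf f(\mathbf w)=\mathbf we^{-|\mathbf w|^2/2}.
\end{equation}
Then $\Delta\boldsymbol\eta=2e^{-2a^2}\mathbf d+\sum\mathbf H(\mathbf r)$, where the sum runs over the seeds outside $D$ and
\[
\mathbf H(\mathbf r)=\mathbf f(\mathbf X-\mathbf r)-\mathbf f(\mathbf Y-\mathbf r).
\]
Over the whole plane, $\int\mathbf H=0$. Gaussian integration gives $\pi^{-1}\int|\mathbf H|^2=2-2(1-a^2)e^{-a^2}$, whose mean is $3/2$.

Since $\mathbf f(\mathbf X-\mathbf r)=\nabla_{\mathbf r}e^{-|\mathbf X-\mathbf r|^2/2}$, the integral over $D$ reduces to one over its boundary circle:
\[
\frac1\pi\int_D\mathbf H=M\mathbf d,\qquad M=2e^{-t}I_1(t),
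\]
where $I_1$ is the modified Bessel function. By the Cauchy--Schwarz inequality, $\pi^{-1}\int_D|\mathbf H|^2\ge M^2d^2/t$.

Thus, given $a$ and $u$, the mean of $\Delta\boldsymbol\eta$ is $(2e^{-2a^2}-M)\mathbf d$. Its total variance is at most $\pi^{-1}\int|\mathbf H|^2-M^2d^2/t$. Using $\E d^2e^{-2a^2}=4/9$ and $\E d^2e^{-4a^2}=4/25$, we find
\begin{multline}\label{eq:quad}
\E|\Delta\boldsymbol\chi|^2\le4-2c\left(J_1-\tfrac89\right)\\
+c^2\left(\tfrac32+\tfrac{16}{25}-4J_2+J_3\right),
\end{multline}
where
\begin{gather*}
J_1=\E d^2M,\qquad J_2=\E d^2e^{-2a^2}M,\\
J_3=\E d^2M^2(1-1/t).
\end{gather*}
To estimate these constants, we use the power series of $I_1$ and $I_1^2$. With $C_k$ the Catalan numbers,
\begin{align*}
M&=te^{-t}\sum_{k\ge0}\frac{t^{2k}}{4^kk!(k+1)!},\\
M^2&=t^2e^{-2t}\sum_{k\ge0}\frac{C_{k+1}t^{2k}}{4^kk!(k+1)!}.
\end{align*}

(i) Equations~\eqref{eq:mom} and~\eqref{eq:gam} give
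\[
J_1=\frac{10}{2^{7/2}}\sum_{k\ge0}\frac{(7/2)_{2k}}{16^kk!(k+1)!}.
\]
The first eight terms, rounded down, are 1, 0.49218, 0.18328, 0.06085, 0.01897, 0.00568, 0.00165, and 0.00047. Hence $J_1>1.558$.

(ii) Since $C_k\ge2^{k-1}$ for $k\ge1$, a termwise comparison gives $M\ge\frac12te^{-t}[1+\cosh(t/\sqrt2)]$. The law of $(a,u)$ gives
\[
\phi(\nu)\equiv\E d^2e^{-2a^2}te^{-\nu t}=\frac{14+10\nu}{(3+\nu)^3(1+\nu)^{3/2}} .
\]
At $\nu=1-2^{-1/2}$, $1$, and $1+2^{-1/2}$, this exceeds 0.32251, 0.13258, and 0.06688. These values enter with weights $1/4$, $1/2$, and $1/4$, so $J_2>0.1636$.

(iii) In the same way as in (i),
\begin{gather*}
J_3=\frac{5}{3^{9/2}}\sum_{k\ge0}(4k+1)U_k,\qquad
U_k=\frac{C_{k+1}(7/2)_{2k}}{36^kk!(k+1)!},\\
\frac{U_{k+1}}{U_k}=\frac49\,\frac{(k+\frac32)(k+\frac74)(k+\frac94)}{(k+1)(k+2)(k+3)}<\frac49 .
\end{gather*}
Rounded up, $U_0,\dots,U_5$ are 1, 0.4375, 0.18103, 0.0748, 0.0311, and 0.01301. The terms with $k\le4$ sum to less than 6.318. The rest is at most $U_5\sum_{j\ge0}(21+4j)(4/9)^j<0.567$. Hence $J_3<0.246$.

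For $c=0.39$, the right-hand side of Eq.~\eqref{eq:quad} is less than $4-0.78\times0.669+0.1521\times1.7316<3.742$. By Eq.~\eqref{eq:lowerorig},
\begin{equation}\label{eq:resL}
G^\text{orig}\ge\frac{\pi}{3.742}\,G^\text{orig}_\text{MFA}>0.484\,\lambda\sqrt n .
\end{equation}

\subsubsection{A sharp bound for networks of bounded degree\label{sec:deg}}

Consider any finite planar sample in which no single edge joins opposite sides. Suppose that all node degrees are at most $z\ge3$ and all edge conductances are at most $g$. We show that
\begin{equation}\label{eq:cot}
\sqrt{G_xG_y}\le g\cot\frac\pi z .
\end{equation}
The idea is to compute one signed area in two ways, as in the translation method for composites~\cite{Milton}.

We may assume that $G_x,G_y>0$. Edges without an interior node carry no current in either measurement and can be deleted. Let $\chi^x$ and $\chi^y$ be the stream functions of the true currents at unit voltage in the two measurements. Free terminals carry no current. We can therefore take $\chi^x=0$ on all cells touching the bottom side and $\chi^x=G_x$ on all cells touching the top. Likewise, $\chi^y=0$ on the left and $\chi^y=G_y$ on the right. Map each cell to the complex number
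\[
Z=\frac{\chi^y}{\sqrt{G_y}}+\mathrm i\frac{\chi^x}{\sqrt{G_x}} .
\]
The heat in the first measurement is $\sum_e(\Delta\chi^x)^2/g_e=G_x$, and similarly in the second. Hence
\begin{equation}\label{eq:energy}
\sum_e|\Delta Z|^2\le2g .
\end{equation}

The cells around an interior node $v$, taken counterclockwise, map to a closed polygon. Its signed area $S_v$ is a sum of terms $\frac12\operatorname{Im}(Z^*Z')$, one for each edge at $v$, where $Z$ and $Z'$ belong to consecutive cells. In $\sum_vS_v$, the two terms of each interior edge cancel. The terminal edges leave the signed area of the image of the boundary. This image runs once around a rectangle with sides $\sqrt{G_y}$ and $\sqrt{G_x}$, so
\begin{equation}\label{eq:area}
\sum_vS_v=G_L .
\end{equation}

Write a $k$-gon as $Z_j=\sum_mc_me^{2\pi\mathrm ijm/k}$. Then
\begin{align*}
\sum_j|Z_{j+1}-Z_j|^2&=4k\sum_m|c_m|^2\sin^2\frac{\pi m}{k},\\
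S&=k\sum_m|c_m|^2\sin\frac{\pi m}k\cos\frac{\pi m}k .
\end{align*}
For $k\le z$, this gives the classical polygon inequality~\cite{FTT}
\[
S_v\le\frac14\cot\frac\pi z\sum_{e\ni v}|\Delta Z|^2 .
\]
Summing over $v$ counts each edge at most twice. Equations~\eqref{eq:energy} and~\eqref{eq:area} then prove Eq.~\eqref{eq:cot}.

The honeycomb, square, and triangular lattices have conductivities $g/\sqrt3$, $g$, and $\sqrt3g$. The constant is therefore the best possible for $z=3$, 4, and 6.

\subsubsection{Bounds for the effective network}

Equation~\eqref{eq:cot} gives $G^\text{eff}\le g_\text{m}/\sqrt3$. We now show that pentagonal cells make this inequality strict even as $L\to\infty$. Set $g_\text{m}=1$.

For the three cells around a node $v$, taken counterclockwise, define
\[
B_v=\left|(Z_3-Z_1)-e^{\mathrm i\pi/3}(Z_2-Z_1)\right| .
\]
This quantity is invariant under cyclic relabeling, and direct expansion gives $\sum_{e\ni v}|\Delta Z|^2-4\sqrt3S_v=2B_v^2$. By Eqs.~\eqref{eq:energy} and~\eqref{eq:area},
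\begin{equation}\label{eq:B}
\sum_vB_v^2\le2(1-\sqrt3G_L).
\end{equation}

The values of $|\Delta Z|$ on two edges meeting at $v$ differ by at most $B_v$. Going around a pentagon multiplies $\Delta Z$ by $e^{5\pi\mathrm i/3}$, up to an error bounded by the sum of its five $B_v$. Since $|1-e^{5\pi\mathrm i/3}|=1$, this sum also bounds $|\Delta Z|$ on each side of the pentagon.

Fix an integer $r$. Call an edge \emph{good} if $l\le r$ and it is joined to a pentagon by a path of at most $r$ edges, with the edge, path, and pentagon inside the sample. On a good edge, $|\Delta Z|$ is at most twice the sum of $B_v$ over the path and the pentagon. Each node is used by a number of edges bounded in terms of $r$, and there are $O(L^2)$ nodes. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:B} give
\[
\sum_\text{good}l|\Delta Z|\le K_rL\,(1-\sqrt3G_L)^{1/2},
\]
with $K_r$ independent of $L$.

The other edges contribute at most $(2\sum l^2)^{1/2}$, where the sum runs over those edges. By the ergodic theorem, this is at most $L[\delta_r+o(1)]$. Here $\delta_r\to0$ as $r\to\infty$, because the PVD is connected, contains pentagons, and has finite $\langle l^2\rangle$.

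Finally, the current $G_x$ crosses every vertical line, so $LG_x\le\sum_el|\Delta\chi^x|$. The same holds for $y$, and hence $L\sqrt{G_L}\le\sum_el|\Delta Z|$. Altogether,
\[
\sqrt{G_L}\le\delta_r+o(1)+K_r(1-\sqrt3G_L)^{1/2}.
\]
If we choose $r$ with $\delta_r<3^{-1/4}$, then $1/\sqrt3$ cannot be a limit point of $G_L$.

A lower bound follows from Eqs.~\eqref{eq:d2} and~\eqref{eq:lower} with $c=0$. Thus
\begin{equation}\label{eq:resE}
\frac{2\pi}{15}\,g_\text{m}\le G^\text{eff}<\frac{g_\text{m}}{\sqrt3}.
\end{equation}

\subsubsection{Cracks of variable width}

Variable width need not spoil the MFA. Give each edge of the PVD the cross-section $A=bd$, where $b$ is a constant. This is the dual of the familiar Voronoi--Delaunay weighting~\cite{CFL}. The triangles that join each edge to its two seeds tile the plane, so $n\langle ld\rangle/2=1$. Hence the upper bound~\eqref{eq:MFA} and the lower bound~\eqref{eq:lower} with $c=0$ both equal $\sigma_0b$. The MFA is exact here, although resistance is not proportional to length.

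Now take any network with any cross-sections. Let $G_x(\tau)$ be the conductance of the subnetwork of edges with $A>\tau$, each given unit cross-section. We have $A=\int_0^\infty\mathbf 1_{A>\tau}\,\mathrm d\tau$, and the minimum of an integral is at least the integral of the minima. Dirichlet's principle therefore gives $G_x\ge\int G_x(\tau)\,\mathrm d\tau$, and likewise for $y$. By the Cauchy--Schwarz inequality and the linearity of Eq.~\eqref{eq:MFA},
\begin{equation}\label{eq:layer}
G_L\ge\int_0^\infty G_L(\tau)\,\mathrm d\tau,\quad
G_\text{MFA}=\int_0^\infty G_\text{MFA}(\tau)\,\mathrm d\tau .
\end{equation}

In a hierarchical pattern whose older cracks are wider, each of these subnetworks is an earlier stage of the same pattern. Suppose that the process is self-similar, so that every stage has the law of a rescaled final pattern. The isotropic STIT (stable under iteration) tessellation, a standard model of successive cell division by cracks, has this property~\cite{NW}.

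Let an overbar denote the ensemble average, and let $\kappa=\liminf_{L\to\infty}\overline{G_L}/G_\text{MFA}$ for cracks of equal width. This ratio is unchanged by rescaling, so it is the same for every stage. Equation~\eqref{eq:layer} and Fatou's lemma give
\begin{equation}\label{eq:kappa}
\liminf_{L\to\infty}\overline{G_L}\ge\kappa\,G_\text{MFA}.
\end{equation}
This holds for every cross-section that is a nonincreasing function of the crack's birth time and gives a finite metal volume per unit area. However large the contrast between generations, equal widths are the worst case for the MFA. Within this class of models, a hierarchy of widths does not produce the additional error anticipated in~\cite{TEV}.

\subsection{Comparison with published calculations}

Table~\ref{tab} compares Eqs.~\eqref{eq:resU}, \eqref{eq:resL}, and~\eqref{eq:resE} with the simulations of~\cite{TEV}. No new simulations were performed. In both networks, the simulated value lies inside the proven interval and the MFA value lies outside it.

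\begin{table}[htb]
\caption{Bounds obtained here, together with the simulated and mean-field values from~\cite{TEV}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & lower & simulation & upper & MFA\\
\hline
$G^\text{orig}/(\lambda\sqrt n)$ & 0.484 & 0.5115 & 0.548 & 0.577\\
$G^\text{eff}/g_\text{m}$ & 0.418 & 0.528 & 0.578 & 0.945\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the original network, the geometric mean of the two bounds is
\begin{equation}\label{eq:est}
G^\text{orig}\approx0.515\,\lambda\sqrt n .
\end{equation}
This estimate has no fitted parameter and a guaranteed error below 6.5\%. It differs from the simulated value by less than 1\%. For comparison, the MFA is off by 13\%, and the EMT value $0.5852\lambda\sqrt n$ of~\cite{TEV} is off by 14\%.

In~\cite{TEV}, the conductivity was written as $G_\text{MFA}(1+\epsilon)$ with $\epsilon=\epsilon_1+\epsilon_2$. The two terms are linear and quadratic in the fluctuation $\delta u$ of the potential drop on an edge. The fluctuations vanish on the busbars, so Kirchhoff's law gives $\sum_eg(\mathbf E\cdot\mathbf l+\delta u)\delta u=0$, where $\mathbf E$ is the applied field. Hence $\epsilon_1=-2\epsilon_2$ exactly, which explains the pattern in Table~II of~\cite{TEV}.

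Our bounds give $-0.161<\epsilon^\text{orig}<-0.050$ and $-0.557<\epsilon^\text{eff}<-0.389$. These ranges contain the values in that table, about $-0.11$ and $-0.44$. They exclude the corrections of 1\% and 3.5\% also quoted in the text of~\cite{TEV}.

\section{Conclusion\label{sec:concl}}

For the Poisson--Voronoi model of a crack template filled with uniform wires, we proved that
\[
1+\frac1{12}\arctan\frac34\le\frac{G^\text{orig}_\text{MFA}}{G^\text{orig}}<1.192 .
\]
For the effective network, the corresponding ratio lies between 1.63 and 2.26. The overestimates found numerically in~\cite{TEV} therefore persist in arbitrarily large samples, and their size can be bounded without solving Kirchhoff's equations.

The large error for the effective network has a topological origin. By Eq.~\eqref{eq:cot}, no planar network of degree 3 with identical edges conducts better, in the geometric mean over the two directions, than the honeycomb. The PVD conducts strictly worse. Consequently, converting the EMT edge conductance into a sheet conductance with the honeycomb factor $1/\sqrt3$ necessarily overestimates the conductivity of the effective network.

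The exact conductivities remain unknown, and the proven intervals are wider than the statistical errors of the simulations. Equation~\eqref{eq:kappa} relies on self-similarity and on the ordering of widths by age. Other hierarchical patterns can be examined stage by stage with Eq.~\eqref{eq:layer}.

\end{document}
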